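\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\clir}{clir}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\relint}{relint}

\title[Dihedral angles of spaces of polyhedra]{Dihedral angles of spaces of polyhedra, and a realization of all hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

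\begin{document}

\begin{abstract}
Fillastre and Izmestiev used mixed volumes to put a piecewise hyperbolic metric on the space of $d$-polytopes with prescribed facet normals. They proved that two boundary facets of this space are orthogonal if they correspond to independent truncations of two vertices.

We show that one of the two truncated faces may be arbitrary, and that the statement fails whenever both are required to have positive dimension. Their conjecture that boundary facets are orthogonal to the singular strata is proved for normals in general position and disproved in general, in every dimension $d\ge3$. Finally, we show that every convex hyperbolic polyhedron of finite volume, in particular every Coxeter polyhedron of finite volume, is isometric to one of these spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
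Following an idea of Thurston \cite{Thu98}, Bavard and Ghys \cite{BG92} showed that the area turns the space of convex polygons with given edge directions into a hyperbolic orthoscheme, possibly truncated. All Coxeter orthoschemes arise in this way.

Fillastre and Izmestiev \cite{FI17} extended the construction to $d$-polytopes $P$ with a given set $V$ of facet normals. They replaced the area by the mixed volume $\vol(P,P,\cK)$, where $\cK$ is a collection of $d-2$ convex bodies. The result is a hyperbolic cone-manifold $M_\cK(V)$ whose boundary facets $M^C$ are labelled by circuits $C$ of $V$. A circuit is hyperbolic if it expresses one normal $v_p$ as a positive combination of others. Leaving $M^C$ then means truncating a face of $P$ of dimension $d+1-|C|$.

Theorem 3.1 of \cite{FI17} says that adjacent facets given by hyperbolic circuits $C_1,C_2$ meet at a right angle if
\begin{equation}\label{eqn:Old}
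|C_1|=d+1,\qquad |C_2|=d+1,\qquad p_1\notin C_2,\qquad p_2\notin C_1 .
\end{equation}
The same paper conjectures that all boundary facets are orthogonal to the singular strata (Conjecture 3.4) and that the angles at interior strata are not determined locally (Conjecture 3.5). It also asks which Coxeter polyhedra, and which dihedral angles, can occur (Problem 3.11 and the comment after it). We obtain the following answers.
\begin{itemize}
\item The angle is right as soon as $|C_1|=d+1$ and $p_2\notin C_1$. It is constant and acute if $|C_1|=d+1$ and $p_1\in C_2\setminus\{p_2\}$ (Theorem \ref{thm:Angles}). For $V$ in general position and $p_1\ne p_2$, this makes \eqref{eqn:Old} necessary as well as sufficient.
\item Conjecture 3.4 holds for hyperbolic circuits with $d+1$ elements (Theorem \ref{thm:Orth}), hence for all $V$ in general position.
\item The remaining assumption on the cardinality is optimal. For all smaller cardinalities there are counterexamples both to the right angle and to Conjecture 3.4, with $\cK$ consisting of balls. The same construction confirms Conjecture 3.5 (Theorem \ref{thm:Sharp}).
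\item Without assumptions on the circuits, the angles are unrestricted: every convex hyperbolic polyhedron of finite volume is isometric to some $M_\cK(V)$, with $\cK$ consisting of copies of a regular $d$-simplex (Theorem \ref{thm:Univ}).
\end{itemize}

\subsection*{Outline of the paper}
Section \ref{sec:Shapes} describes the type cones near a facet that corresponds to truncating a vertex. Section \ref{sec:MixVol} computes the effect of truncations on mixed volumes. It also constructs a polyhedral family of truncations of a planar corner for which the removed area is a given positive definite quadratic form. The theorems are proved in Section \ref{sec:Hyp}. An auxiliary approximation of the ball is constructed in the appendix.

\subsection*{Related work}
We know of no results on the angles of $M_\cK(V)$ for $d\ge3$ beyond those in \cite{FI17}. The argument by which the valuation property produces a right angle comes from there and goes back to \cite{BG92}. Debin and Fillastre \cite{DF22} embedded the space of all convex bodies, up to homothety, in an infinite-dimensional hyperbolic space. Non-degeneracy of the forms used here is a question about equality in the Alexandrov--Fenchel inequality, for which see \cite{SvH23,XZ26}.

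The realization of Lorentzian matrices by intersection numbers and by mixed volumes is studied in \cite{HHMWW}. Our realization problem is different, since $M_\cK(V)$ is only piecewise linear with respect to Minkowski addition. The model for our construction is the description of Newton--Okounkov polygons through Zariski decomposition \cite[Section 6]{LM09}, although no algebraic geometry is used.

\section{Shapes of polyhedra}\label{sec:Shapes}

\subsection{Type cones and the irredundancy domain}
We recall some facts from \cite[Section 1]{FI17}. Let $V=(v_1,\dots,v_n)$ be a positively spanning configuration of non-zero vectors in $\R^d$ with distinct directions, where $d\ge2$ and $n\ge d+3$. The lengths of the vectors are immaterial. For $h\in\R^n$ put
\[
P(h)=\{x\mid \langle v_i,x\rangle\le h_i\ \forall i\},\qquad H_i(h)=\{x\mid \langle v_i,x\rangle=h_i\},
\]
and $F_i(h)=P(h)\cap H_i(h)$. Up to translation these depend only on the class $y$ of $h$ in $\R^n/\im V$, and we also write $P(y)$ and $F_i(y)$. The classes $\bar v_i$ of the standard basis vectors form the \emph{Gale diagram} $\bar V$. The linear dependencies of $V$ are the lists of values of linear functions on $\bar V$. Put
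\[
\cI(y)=\Big\{I\subset[n]\ \Big|\ P(y)\cap\bigcap_{i\in I}F_i(y)\ne\varnothing\Big\}=\{I\mid y\in\pos\bar V_{[n]\setminus I}\}.
\]
The closure of the irredundancy domain is the polyhedral cone
\begin{equation}\label{eqn:Clir}
\clir(V)=\{y\mid F_i(y)\ne\varnothing\ \forall i\}=\bigcap_{i=1}^n\pos\bar V_{[n]\setminus\{i\}} .
\end{equation}
It is subdivided by a fan of \emph{chambers}, the closures of the sets on which $\cI(y)$ is constant. The full-dimensional chambers are the closed type cones of simple polytopes with facet normals $V$.

A \emph{circuit} is the index set of a minimal linearly dependent subset of $V$. It is \emph{positive} if all coefficients of the dependence have the same sign. It is \emph{hyperbolic} if $C=\{p\}\cup C^-$ and $v_p=\sum_{i\in C^-}\lambda_iv_i$ with all $\lambda_i>0$. In the hyperbolic case $3\le|C|\le d+1$, and we put
\[
f_C(y)=\sum_{i\in C^-}\lambda_ih_i-h_p .
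\]
For a positive dependence $\sum_{i\in C}\lambda_iv_i=0$ we put $f_C(y)=\sum_{i\in C}\lambda_ih_i$. The cone $\clir(V)$ is given by the inequalities $f_C\ge0$ for all positive and hyperbolic circuits. Its face $f_C=0$ is denoted by $\clir^C(V)$. Two facets are \emph{adjacent} if they meet in a face of codimension $2$.

\subsection{Truncating a vertex}
Let $C=\{p\}\cup C^-$ be a hyperbolic circuit with $|C|=d+1$ such that $\clir^C(V)$ is a facet. The hyperplanes $H_i(h)$, $i\in C^-$, meet in one point $x(h)$. The functions $f_C$ and
\[
g_j(y)=h_j-\langle v_j,x(h)\rangle,\qquad j\notin C,
\]
are linear coordinates on $\R^n/\im V$, as one sees by translating $x(h)$ to the origin. On $\clir^C(V)$ we have $F_p(h)=\{x(h)\}$, and hence $g_j\ge0$. Call a point of $\clir^C(V)$ \emph{free} if all $g_j$ are positive there. All points in the relative interior of the facet are free.

\begin{lem}\label{lem:Free}
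\begin{enumerate}
\item If a chamber contains a free point $y^0$ and is not contained in $\clir^C(V)$, then it contains $y^0-t\bar v_p$ for all small $t>0$.
\item Let $C'=\{p'\}\cup C'^-$ be a hyperbolic circuit defining an adjacent facet, and let $R$ be the common face. If $y^0\in\relint R$ is not free, then $|C\cup C'|=d+2$ and $p'\in C$. Moreover, the hyperplanes through the vertex $F_p(y^0)$ are exactly those indexed by $C\cup C'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write a point near $y^0$ as $y=y'-t\bar v_p$, where $f_C(y')=0$ and $t=f_C(y)$. For $t>0$ the polytope $P(y)$ is obtained from $P(y')$ by cutting off a small simplex that meets no $H_j$ with $j\notin C$. Hence $\cI(y)=\cI(y')\setminus\{C^-,C\}$, which does not depend on $t$. Apply this to relative interior points of the chamber that converge to $y^0$.

(2) If $g_j(y^0)=0$, then $g_j$ vanishes on $R$. Since $R$ has codimension $2$, this happens for exactly one $j$, and $\lin R=\{f_C=g_j=0\}$. Thus $f_{C'}$ is a linear combination of $f_C$ and $g_j$. As $C'\not\subset C$, we get $C'\setminus C=\{j\}$.

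Suppose that $p'=j$. Then $v_j\in\pos V_C=\pos V_{C^-}$, so that $\langle v_j,x\rangle\le\langle v_j,x(h)\rangle$ for all $x\in P(h)$. At a free point this gives $F_j=\varnothing$, contrary to \eqref{eqn:Clir}. Hence $p'\in C$.
\end{proof}

\subsection{Wedges}\label{sec:Wedge}
The wedge construction \cite{KW67} will carry examples to higher dimensions. Given an index $i$ and $\eps>0$, let $V'\subset\R^{d+1}$ consist of
\[
v'_j=(v_j,0)\quad(j\ne i),\qquad v'_i=(v_i,\eps^{-1}),\qquad v'_{n+1}=(0,-\eps^{-1}).
\]
The dependencies of $V'$ are those of $V$ with the $i$-th coefficient repeated. So the circuits containing $i$ acquire the index $n+1$, and the others are unchanged. The Gale diagram of $V'$ is $\bar V$ with $\bar v_i$ repeated. By \eqref{eqn:Clir}, the cones $\clir(V')$ and $\clir(V)$ coincide, together with their chambers, on every open set where $F_i(y)\ne\varnothing$. The new polytopes are
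\begin{equation}\label{eqn:Wedge}
\{(x,s)\mid x\in P(h),\ 0\le s\le\eps(h_i-\langle v_i,x\rangle)\},
\end{equation}
and they tend to $P(h)\times\{0\}$ as $\eps\to0$.

\section{Mixed volumes}\label{sec:MixVol}

\subsection{Quadratic forms}\label{sec:Forms}
For convex bodies $\cK=(K_1,\dots,K_{d-2})$ put
\[
\vol_\cK(P)=\vol(P,P,K_1,\dots,K_{d-2}),\qquad Q(y)=\vol_\cK(P(y)).
\]
The function $\vol_\cK$ is a continuous, monotone, translation invariant valuation. It is homogeneous of degree $2$ and vanishes on segments \cite[Chapter 5]{Sch14}. The inclusion $P(h+h')\supset P(h)+P(h')$ and the Alexandrov--Fenchel inequality $\vol(P,P',\cK)^2\ge\vol_\cK(P)\vol_\cK(P')$ show that $\sqrt Q$ is concave on $\clir(V)$.

On each full-dimensional chamber, $Q$ is the restriction of a quadratic form. As in \cite{FI17}, we assume throughout that all these forms have signature $(+,-,\dots,-)$. This is the case when $\cK$ consists of unit balls \cite[Section 2.2.3]{FI17}. Then $\vol_\cK$ is proportional to the second intrinsic volume, which does not depend on the ambient space and equals half the surface area in $\R^3$. Constant factors in $Q$ will play no role.

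\subsection{Cutting off a corner}

\begin{lem}\label{lem:Cut}
Let $S,I\subset[n]$ be disjoint. Assume that $V_S$ is a basis and that each $v_i$, $i\in I$, lies in the interior of $\pos V_S$. There is a function $N\colon\R_+^I\to\R_+$ which is homogeneous of degree $2$, non-decreasing in each variable, depends only on $\cK$ and $V_{S\cup I}$, and has the following property. If a vertex of $P(y^0)$ lies on exactly the hyperplanes indexed by $S\cup I$, then
\[
Q\Big(y'-\sum_{i\in I}t_i\bar v_i\Big)=Q(y')-N(t)
\]
for all small $t\in\R_+^I$ and all $y'$ near $y^0$ for which these hyperplanes are concurrent.
\end{lem}

\begin{proof}
Put $Z=\{x\mid\langle v_i,x\rangle\le0\ \forall i\in S\}$ and
\[
Z(t)=\{x\in Z\mid\langle v_i,x\rangle\le-t_i\ \forall i\in I\},\qquad U_\delta=\Big\{x\ \Big|\ \sum_{i\in S}\langle v_i,x\rangle\ge-\delta\Big\}.
\]
The set $Z\setminus Z(t)$ is bounded. Let $\delta$ be such that it lies in the interior of $U_\delta$, and let $P'$ be a polytope with $P'\cap U_\delta=Z\cap U_\delta$. Cut $P'$ and $P'\cap Z(t)$ along $\partial U_\delta$. The valuation property gives
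\[
\vol_\cK(P')-\vol_\cK(P'\cap Z(t))=\vol_\cK(Z\cap U_\delta)-\vol_\cK(Z(t)\cap U_\delta).
\]
The choice $P'=Z\cap U_{\delta'}$ with $\delta'>\delta$ shows that the right hand side does not depend on $\delta$. Call it $N(t)$. It inherits homogeneity and monotonicity from $\vol_\cK$. Finally, take for $P'$ the polytope $P(y')$ with the vertex placed at the origin.
\end{proof}

\subsection{Mixed volumes with a simplex}
Let $K=\{z\in\R_+^{d+1}\mid\sum z_i=1\}$ with $d\ge3$, and let $P\subset K$ be a polytope that meets every facet of $K$. Denote by $P_{ij}$ its projection to the $(z_i,z_j)$-plane, and define its \emph{coareas} by
\[
\delta_{ij}(P)=\area\big(\R_+^2\setminus(P_{ij}+\R_+^2)\big).
\]
The next formula is a convex counterpart of B\'ezout's theorem, with the local multiplicities computed as in \cite{Kou76}.

\begin{lem}\label{lem:Simplex}
We have $\vol(P,P,K,\dots,K)=\big(1-2\sum_{i<j}\delta_{ij}(P)\big)\vol(K)$.
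\end{lem}

\begin{proof}
Use the Lebesgue measure in any $d$ of the coordinates, so that $\vol(K)=1/d!$. A point $z\in(1+\tau)K$ lies in $P+\tau K$ if and only if it dominates some point of $P$ coordinatewise. A coordinate $z_i\ge1$ imposes no condition. So $z\in P+\tau K$ if at most one coordinate is less than $1$. If exactly two coordinates $z_i,z_j$ are less than $1$, the condition is $(z_i,z_j)\in P_{ij}+\R_+^2$. Note that the complement of this set in $\R_+^2$ lies in $[0,1)^2$. The remaining points form a set of volume $O(\tau^{d-3})$ as $\tau\to\infty$. Therefore
\[
\vol(P+\tau K)=\frac{(1+\tau)^d}{d!}-\frac{\tau^{d-2}}{(d-2)!}\sum_{i<j}\delta_{ij}(P)+O(\tau^{d-3}).
\]
On the left, the coefficient of $\tau^{d-2}$ is $\binom d2\vol(P,P,K,\dots,K)$.
\end{proof}

\subsection{The squared norm as a coarea}
For a non-empty face $F$ of a full-dimensional polytope $\Pi\subset\R^k$, let $\omega_F$ be the point of $\aff F$ nearest to the origin. The polytope is \emph{perfectly centered} \cite{Bro85,FW07} if $\omega_F\in\relint F$ for all $F$, including $F=\Pi$.

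\begin{lem}\label{lem:Phi}
Let $\Omega$ be a finite subset of the closed unit ball in $\R^k$. There is a convex piecewise linear function $\varphi\colon\R^k\times\R_+\to\R_+$, even in each of its first $k$ variables, such that
\begin{enumerate}
\item $\int_0^\infty\varphi(x,t)\,dt=\frac12|x|^2$ for all $x\in\R^k$;
\item $\varphi(w,0)\le1$ and $\varphi(w,t)=0$ for all $w\in\Omega$ and $t\ge1$;
\item $\varphi(x,t)\ge\langle w,x\rangle-t$ for all $w\in\Omega$ and all $(x,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:Centered}, the unit ball contains a perfectly centered polytope $\Pi\supset\Omega$ that is symmetric in all coordinate hyperplanes. Write $x=tp+\nu$, where $p\in\Pi$ and $tp$ is the point of $t\Pi$ nearest to $x$, and put
\[
\varphi(x,t)=\max_{w\in\Pi}\langle w,\nu\rangle .
\]
This function is continuous, non-negative and has the required symmetry. Properties (2) and (3) follow because $\Pi$ contains $\Omega$ and lies in the unit ball.

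Let $N_F$ be the normal cone of a face $F$. The polyhedral cones
\[
R_F=\{(tp+\nu,t)\mid p\in F,\ \nu\in N_F,\ t\ge0\}
\]
subdivide $\R^k\times\R_+$. On $R_F$ we have
\[
\varphi(x,t)=\langle\omega_F,\nu\rangle=\langle\omega_F,x\rangle-t|\omega_F|^2=:\varphi_F(x,t).
\]
Also $\nu=x^\perp-t\omega_F$ there, where $x^\perp$ is the component of $x$ orthogonal to $F$. Hence $\frac{\partial}{\partial t}\frac12|\nu|^2=-\varphi$. Since $\nu=x$ for $t=0$ and $\nu=0$ for large $t$, we obtain (1).

It remains to check convexity across a common facet of two of these cones. They have the form $R_F,R_G$, where $F$ is a facet of $G$. The vector $u=\omega_F-\omega_G$ is parallel to $G$ and orthogonal to $F$. It points out of $G$ at $F$, because $\omega_G\in\relint G$. On $R_G$ we have $\langle u,\nu\rangle=0$, and therefore
\[
\varphi_F-\varphi_G=t\langle u,p-\omega_F\rangle\le0 .
\]
This is the required convexity.
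\end{proof}

\section{Hyperbolic geometry}\label{sec:Hyp}

\subsection{Cells and their angles}
The space $M_\cK(V)$ is the set $\{y\in\clir(V)\mid Q(y)=1\}$. The chambers divide it into \emph{cells}, and the quadratic forms make each cell a convex hyperbolic polyhedron. Let $M^C$ be the part of $M_\cK(V)$ that lies in $\clir^C(V)$.

The \emph{angle} along a cell of codimension $2$ is the sum of the dihedral angles of the full-dimensional cells containing it. An interior cell of codimension $2$ is \emph{singular} if its angle differs from $2\pi$. For adjacent facets, the angles along the cells of codimension $2$ in their intersection are the \emph{dihedral angles} between them.

A cell that meets $\relint M^C$ and is not contained in $M^C$ is \emph{orthogonal} to $M^C$ if its linear span contains the normal to $\ker f_C$, for the form of every full-dimensional cell containing it. We read \cite[Conjecture 3.4]{FI17} as the statement that singular cells meeting $\relint M^C$ are orthogonal to $M^C$.

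\subsection{Dihedral angles at the boundary}

\begin{thm}\label{thm:Orth}
Let $C$ be a hyperbolic circuit with $|C|=d+1$ that defines a facet. Then every cell that meets $\relint M^C$ and is not contained in $M^C$ is orthogonal to $M^C$.
\end{thm}

\begin{proof}
Let $y^0$ be a free point, and let $q$ be the form of a full-dimensional chamber containing it. Lemma \ref{lem:Cut}, with $S=C^-$ and $I=\{p\}$, gives
\begin{equation}\label{eqn:Split}
q(y'-t\bar v_p)=q(y')-ct^2,\qquad y'\in\ker f_C .
\end{equation}
Indeed, by the proof of Lemma \ref{lem:Free}(1), if an interior point $y'-t\bar v_p$ of the chamber is near $y^0$, then $y'$ also lies in the chamber. So \eqref{eqn:Split} holds on an open set, hence identically. Thus $\bar v_p$ is normal to $\ker f_C$, and Lemma \ref{lem:Free}(1) finishes the proof.
\end{proof}

\begin{thm}\label{thm:Angles}
Let $C_1=\{p_1\}\cup C_1^-$ and $C_2=\{p_2\}\cup C_2^-$ be hyperbolic circuits that define adjacent facets, and assume that $|C_1|=d+1$.
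\begin{enumerate}
\item If $p_2\notin C_1$, then all dihedral angles between $M^{C_1}$ and $M^{C_2}$ are equal to $\frac\pi2$.
\item If $p_1\in C_2^-$, then they are all equal to one number $\theta<\frac\pi2$, which depends only on $\cK$ and $V_{C_1\cup C_2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R=\clir^{C_1}(V)\cap\clir^{C_2}(V)$, and let $y^0\in R$ be a relative interior point of a cell of codimension $2$. In particular $Q(y^0)=1$.

Suppose that $y^0$ is free with respect to $C_1$. By Lemma \ref{lem:Free}(1), a chamber of codimension $1$ through $y^0$ spans either $\ker f_{C_1}$ or $\lin R+\R\bar v_{p_1}$. So the latter hyperplane is $\ker f_{C_2}$, which implies $p_1\notin C_2$, and only one full-dimensional chamber contains $y^0$. Its dihedral angle is right by \eqref{eqn:Split}. If $p_2\notin C_1$, then $y^0$ is free by Lemma \ref{lem:Free}(2). This proves (1).

Now let $p_1\in C_2^-$. Then $y^0$ is not free. By Lemma \ref{lem:Free}(2) we have $p_2\in C_1^-$, and $S=(C_1\cup C_2)\setminus\{p_1,p_2\}$ has $d$ elements. Write the two dependencies as
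\[
v_{p_1}=\lambda v_{p_2}+u_1,\qquad v_{p_2}=\mu v_{p_1}+u_2,\qquad\lambda,\mu>0,
\]
where $u_k$ is a combination of $V_{S\cap C_k}$ with positive coefficients. Then
\begin{equation}\label{eqn:TwoDep}
(1-\lambda\mu)v_{p_1}=u_1+\lambda u_2,\qquad(1-\lambda\mu)v_{p_2}=\mu u_1+u_2 ,
\end{equation}
and every vector of $V_S$ has a positive coefficient in both right hand sides.

We claim that $\lambda\mu<1$. Place the vertex $F_{p_1}(y^0)$ at the origin, so that $\langle v_i,x\rangle\le0$ on $P(y^0)$ for $i\in C_1\cup C_2$. If $\lambda\mu\ge1$, then \eqref{eqn:TwoDep} forces $\langle v_i,x\rangle=0$ on $P(y^0)$ for all $i\in S$. Since $S\supset C_1^-\setminus\{p_2\}$, this gives $\dim P(y^0)\le1$ and $Q(y^0)=0$, a contradiction. It now follows from \eqref{eqn:TwoDep} that $V_S$ is a basis and that $v_{p_1},v_{p_2}$ lie in the interior of $\pos V_S$.

Write $y=y'-t_1\bar v_{p_1}-t_2\bar v_{p_2}$ with $y'\in\lin R$. Then $f_{C_1}=t_1-\lambda t_2$ and $f_{C_2}=t_2-\mu t_1$. Near $y^0$, the cone $\clir(V)$ is therefore given by $t\in W$, where
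\[
W=\{t\mid\mu t_1\le t_2\le\lambda^{-1}t_1\}\subset\R_+^2,
\]
and the chambers divide $W$ into finitely many sectors. By Lemma \ref{lem:Cut}, $Q(y)=Q(y')-N(t)$. So the $t$-plane is the orthogonal complement of $\lin R$ for each of these chambers. On each sector $N$ is a positive definite quadratic form, and the dihedral angle $\theta$ is the sum of the angles of the sectors, each measured with its own form. Hence $\theta$ depends only on $\cK$ and $V_{C_1\cup C_2}$.

The estimate of $\theta$ is a variant of the isoperimetric inequality for centro-affine arc length, and we prove it directly. The set $\{t\in W\mid N(t)\le1\}$ is convex, because $\sqrt Q$ is concave. Parametrize the arc $N=1$ counterclockwise by the accumulated angle $s\in[0,\theta]$. Inside each sector we have $\ddot t=-t$. Monotonicity of $N$ gives $\dot t_1\le0\le\dot t_2$. Both inequalities are strict inside the sectors, since $\ddot t_1,\ddot t_2<0$. Put
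\[
a=-\frac{\dot t_1}{t_1},\qquad b=\frac{t_2}{\dot t_2},\qquad\psi=\arctan\sqrt{ab}\in\Big[0,\frac\pi2\Big].
\]
From $\dot a=1+a^2$ and $\dot b=1+b^2$ we get
\[
\dot\psi=\frac{a+b}{2\sqrt{ab}}\ge1 .
\]
On passing to the next sector the tangent can only turn left. So $-\dot t_1/\dot t_2$ does not decrease there, and neither does $\psi$. It follows that $\theta\le\frac\pi2$. Equality would require $\psi(0)=0$ and $a=b$ on the first sector. This would give $b(0)=0$, whereas $t_2(0)>0$.
\end{proof}

\begin{cor}\label{cor:General}
Assume that any $d$ vectors of $V$ are linearly independent. Then \cite[Conjecture 3.4]{FI17} holds for $M_\cK(V)$. Adjacent facets with $p_1\ne p_2$ meet at a constant angle, which is right if $p_2\notin C_1$ and acute otherwise.
\end{cor}

\begin{proof}
All circuits have $d+1$ elements. If $C$ is positive and $y\in\clir^C(V)$, then $P(y)$ is a point lying on all $H_i$, so that $y=0$. Hence all facets come from hyperbolic circuits. Apply Theorems \ref{thm:Orth} and \ref{thm:Angles}, exchanging the two circuits if $p_2\in C_1^-$.
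\end{proof}

For $p_1=p_2$ the angle can take any value in $(0,\pi)$.

\begin{exl}
Let $v_1,\dots,v_4$ be the normals, in cyclic order, to the side faces of a regular square pyramid $P_0$, inclined at an angle $\alpha\in(0,\frac\pi2)$. Let $v_5=-e_3$ be the normal to its base, and take a unit vector $v_6$ in the interior of $\pos\{v_1,v_2,e_3\}$. Let $Q$ be the surface area. The facets given by $C_1=\{1,2,3,6\}$ and $C_2=\{1,2,4,6\}$ have $p_1=p_2=6$, and they meet at the point $y^0$ that represents $P_0$. Three two-dimensional cells contain $y^0$. The face $F_6$ is a quadrilateral in the middle cell and a triangle in the outer ones.

Let $v_6$ tend to $e_3$. The middle cell tends to the family of Minkowski sums $cP_0+as_1+bs_2$, where $s_1,s_2$ are adjacent edges of the base, of length $1$. Their surface area is
\[
\kappa\,c(a+b+c)+2ab,\qquad\kappa=1+1/\cos\alpha\in(2,\infty),
\]
so the limiting angle at $y^0$ is $\arccos(1-4/\kappa)$.

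The outer angles tend to zero. To see this, fix a polytope with normals $v_1,\dots,v_5$ and a horizontal top edge, representing a point $y'\in M^{C_k}$. Push $H_6$ from one end of this edge to the other, and call the result $y''$. By \eqref{eqn:Split}, the rays through $y^0,y',y''$ form a hyperbolic triangle with a right angle at $y'$. Its angle at $y^0$ is the outer angle. The leg $y^0y'$ does not depend on $v_6$, while the squared hyperbolic cosine of the other leg is $Q(y')/Q(y'')\to1$.

The total angle depends continuously on $(\alpha,v_6)$, so it takes every value in $(0,\pi)$.
\end{exl}

\subsection{Cone angles in the interior}
The next lemma proves the criterion for singularity suggested in \cite[Section 3.4]{FI17}. We write $f^\pm=\max(\pm f,0)$.

\begin{lem}\label{lem:Cone}
Suppose that an interior cell $f_1=f_2=0$ is surrounded by four cells, given by the signs of the linear functions $f_1,f_2$, and that near it
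\[
Q=q-c_1(f_1^-)^2-c_2(f_2^-)^2
\]
for a quadratic form $q$. Let $\theta$ be the dihedral angle of the cell $f_1,f_2\ge0$, and $\Theta$ the total angle. Then $2\pi-\Theta$ has the sign of $c_1c_2\cos\theta$.
\end{lem}

\begin{proof}
The subspace $f_1=f_2=0$ has the same orthogonal complement for all four forms. On this plane write $-q=a_1f_1^2+2bf_1f_2+a_2f_2^2$. Put $\gamma=\cos\theta=b/\sqrt{a_1a_2}$ and $\rho_k=\sqrt{a_k/(a_k+c_k)}$. The cosines of the four angles are $\gamma$, $-\rho_1\gamma$, $-\rho_2\gamma$ and $\rho_1\rho_2\gamma$. Since $\arcsin x=\sum_{j\text{ odd}}\alpha_jx^j$ with $\alpha_j>0$, we get
\[
2\pi-\Theta=\sum_{j\text{ odd}}\alpha_j\gamma^j(1-\rho_1^j)(1-\rho_2^j).
\]
Every term has the sign of $c_1c_2\gamma$.
\end{proof}

\subsection{Counterexamples}

\subsubsection{Prisms}\label{sec:Prisms}
Let $v_1,\dots,v_m$ be horizontal unit vectors in $\R^3$, equal or close to the edge normals of a regular $m$-gon, $m\ge12$. Let $\alpha_i$ be the angle from $v_{i-1}$ to $v_i$, and add the vectors $v_\pm=\pm e_3$. A polygon with support numbers $h\in\R^m$ has the side lengths
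\[
\ell_i(h)=\frac{h_{i-1}-h_i\cos\alpha_i}{\sin\alpha_i}+\frac{h_{i+1}-h_i\cos\alpha_{i+1}}{\sin\alpha_{i+1}},
\]
and its area form satisfies $\area(e_i,h)=\frac12\ell_i(h)$. Half the surface area of the prism of height $z=h_++h_-$ over it is
\[
q(h,z)=\area(h)+z\area(\one,h),
\]
see \cite[Section 2.1]{FI17}. Here $\clir(V)$ is the single chamber $\{\ell_i\ge0\ \forall i,\ z\ge0\}$. Introduce the positive numbers
\[
L_i=\ell_i(\one),\qquad\beta_i=-2\ell_i(e_i),\qquad A=\area(\one)=\sum_s\tan\frac{\alpha_s}2 .
\]
The vector $\nu_i=(2e_i-\frac{L_i}A\one,\ \frac{2L_i}A)$ satisfies $q(\nu_i,\cdot)=\ell_i$. Hence $q(\nu_i,\nu_j)=2\ell_j(e_i)-L_iL_j/A$. For $j\notin\{i-1,i,i+1\}$, the dihedral angle between the facets $\ell_i=0$ and $\ell_j=0$ is therefore given by
\begin{equation}\label{eqn:Prism}
\cos\theta_{ij}=-\frac{L_iL_j}{\sqrt{(L_i^2+A\beta_i)(L_j^2+A\beta_j)}}<0 .
\end{equation}

\subsubsection{Prisms with two tilted faces}\label{sec:Tilt}
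Let $m=4k$, and put $i=k$, $l=2k$, $j=3k$. For a small $\eta>0$, replace $v_i$ and $v_j$ by
\[
v_i\cos\eta-e_3\sin\eta\qquad\text{and}\qquad v_j\cos\eta+e_3\sin\eta .
\]
The section of the polytope at height $x_3$ is given by the old planar inequalities with right hand sides $h(x_3)$. Here $h(x_3)$ is obtained from $(h_1,\dots,h_m)$ by replacing $h_i$ and $h_j$ by $(h_i+x_3\sin\eta)/\cos\eta$ and $(h_j-x_3\sin\eta)/\cos\eta$. Thus $\ell_i(h(x_3))$ strictly decreases with $x_3$, and $\ell_j(h(x_3))$ strictly increases. Put
\[
f_1=\ell_i(h(h_+)),\qquad f_2=\ell_j(h(-h_-)),\qquad f_3=\ell_l(h).
\]
The function $f_3$ is a positive multiple of $f_C$ for the hyperbolic circuit $C=\{l-1,l,l+1\}$.

As $\eta\to0$, these three functions tend to the independent functions $\ell_i,\ell_j,\ell_l$. So for small $\eta$ there is a point $y^0$ where $f_1=f_2=f_3=0$, the height is positive, and all $\ell_s(h(x_3))$ with $s\ne i,j,l$ are positive for $-h_-\le x_3\le h_+$. Near $y^0$, the cone $\clir(V)$ is the half-space $f_3\ge0$, and it is divided into four chambers by the signs of $f_1,f_2$. Let $X$ be their common cell of codimension $2$. It meets $\relint M^C$.

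When $\ell_i(h(x_3))$ is slightly negative, the $i$-th side of the section is absent. The area of the section then exceeds the value of the area form by $\ell_i^2/\beta_i$, as one sees by lowering the $i$-th support number until $\ell_i=0$. The same holds for $j$. Integration over $x_3$ shows that near $y^0$ the volume is a cubic polynomial plus $\kappa_1(f_1^-)^3+\kappa_2(f_2^-)^3$, with $\kappa_1,\kappa_2>0$. The surface area is the derivative of the volume in the direction $\one$. Hence half of it equals
\[
Q=q_\eta-c_1(f_1^-)^2-c_2(f_2^-)^2,\qquad c_s=\tfrac32\kappa_sf_s(\one).
\]
As $\eta\to0$, we have $q_\eta\to q$, $f_1(\one)\to L_i$ and $f_2(\one)\to L_j$. So for small $\eta$ the numbers $c_1,c_2$ are positive. By \eqref{eqn:Prism}, the three walls of the chamber $f_1,f_2,f_3\ge0$ through $y^0$ meet pairwise at obtuse angles.

Lemma \ref{lem:Cone} shows that $X$ is singular, with an angle greater than $2\pi$. The $q_\eta$-normal to $\ker f_3$ does not lie in $\ker f_1$, so $X$ is not orthogonal to $M^C$. The other three forms give the same conclusion, since they all have the same scalar products with vectors of $\lin X$.

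\subsubsection{All dimensions and cardinalities}

\begin{thm}\label{thm:Sharp}
Let $d\ge3$, and let $\cK$ consist of unit balls.
\begin{enumerate}
\item For any $3\le n_1\le n_2\le d$ there is a configuration in $\R^d$ with adjacent facets $M^{C_1},M^{C_2}$ that have an obtuse dihedral angle, where $C_1,C_2$ are hyperbolic, $|C_1|=n_1$, $|C_2|=n_2$, $p_1\notin C_2$ and $p_2\notin C_1$.
\item For any $3\le n_1\le d$ there is a configuration in $\R^d$ with a facet $M^C$, where $C$ is hyperbolic and $|C|=n_1$, and with a singular cell that meets $\relint M^C$ and is not orthogonal to $M^C$.
\item There are $3$-polytopes, simple except for two $4$-valent vertices whose normal cones are spanned by disjoint circuits $D_1,D_2$, such that none of the four dihedral angles at the corresponding cell is right. These angles can be changed by moving a normal outside $D_1\cup D_2$. The two normal cones can be taken opposite to each other, and the two vertices arbitrarily far apart in the edge graph.
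\end{enumerate}
\end{thm}

\begin{proof}
Let $d=3$. For (1), take a prism with $C_1=\{1,2,3\}$ and $C_2=\{3,4,5\}$, so that $p_1=2$ and $p_2=4$, and use \eqref{eqn:Prism}. Part (2) was proved in Section \ref{sec:Tilt}.

For (3), take the cell $X$ from that section, starting from a regular $m$-gon with $m$ large. Its circuits are $D_1=\{i-1,i,i+1,+\}$ and $D_2=\{j-1,j,j+1,-\}$. One of its angles tends to $\theta_{ij}\ne\frac\pi2$ as $\eta\to0$, and by the proof of Lemma \ref{lem:Cone} none of the four is right. A small rotation of $v_1$ changes $A$ and no other quantity in \eqref{eqn:Prism}. So it changes the angle when $\eta$ is small.

For $d>3$, take successive wedges. In (1), use the index $3$ exactly $n_1-3$ times, the index $5$ exactly $n_2-n_1$ times, and the index $m$ exactly $d-n_2$ times. In (2), use the index $l+1$ exactly $n_1-3$ times and the index $m$ exactly $d-n_1$ times. The corresponding faces are non-empty near the points under consideration. By Section \ref{sec:Wedge}, the chambers near these points are unchanged and the circuits acquire the required cardinalities. By \eqref{eqn:Wedge} and the continuity of the second intrinsic volume, the quadratic forms tend to the original ones as the wedges become thin. Obtuseness, singularity and non-orthogonality are open conditions, so they persist.
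\end{proof}

\subsection{Realizing hyperbolic polyhedra}
Consider on $\R^r$, $r\ge3$, the form
\[
q(y)=y_0^2-y_1^2-\dots-y_{r-1}^2=\ell(y)^2-|y|^2,\qquad\ell(y)=\sqrt2\,y_0 .
\]
A convex polyhedron of finite volume in $\mathbb H^{r-1}$ is the convex hull of finitely many points, some of which may be ideal, and has non-empty interior. It corresponds to a polyhedral cone $\Gamma\subset\R^r$. The section $Y=\Gamma\cap\{\ell=1\}$ is a polytope in the Euclidean unit ball. The vertices of $Y$ on the unit sphere are the ideal ones. Denote them by $w_1,\dots,w_m$, where $m\ge0$.

\begin{thm}\label{thm:Univ}
Every convex hyperbolic polyhedron of finite volume and of dimension at least $2$ is isometric to $M_\cK(V)$ for some configuration $V$ in some $\R^d$, where $\cK=(K,\dots,K)$ and $K$ is a regular $d$-simplex. Moreover, all type cones of $V$ carry the same quadratic form.
\end{thm}

\begin{proof}
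By Lemma \ref{lem:Simplex}, we need polytopes $P(y)\subset K$, $y\in Y$, whose coareas add up to $\frac12|y|^2$. They must also exhaust the shapes with their facet normals. Lemma \ref{lem:Phi} provides the coareas. The second requirement is met by adding coordinates, and the ideal vertices need separate coordinates of their own.

\emph{Step 1: a family of polygons.}
Choose linear functions $f_1,\dots,f_m$ such that $f_k(w_k)=1$ and $f_k<0$ at all other vertices of $Y$. The cap $Y_k=Y\cap\{f_k\ge0\}$ is a pyramid with apex $w_k$. Take the caps so small that they are disjoint, miss a fixed point $y^*\in\relint Y$, and satisfy $\langle w_k,y\rangle>0$ on $Y_k$.

For small $\eps>0$ there is a linear map $L$ close to the identity with $|Ly|^2=|y|^2-\eps\sum f_k(y)^2$. Put $\rho=\sqrt{1-\eps}$ and
\[
\Psi(y)=\rho^{-1}\big(Ly,\sqrt\eps f_1^-(y),\dots,\sqrt\eps f_m^-(y)\big)\in\R^{r+m}.
\]
Then
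\begin{equation}\label{eqn:Psi}
\rho^2|\Psi(y)|^2+(1-\rho^2)\sum_kf_k^+(y)^2=|y|^2 .
\end{equation}
In particular $|\Psi(w_k)|=1$. As $\eps\to0$, the point $\Psi(y)$ tends to $(y,0)$ uniformly on $Y$. Fix $\eps$ so that $|\Psi|<1$ at $y^*$ and at the non-ideal vertices, and so that $\langle\Psi(w_k),\Psi(y)\rangle>0$ on $Y_k$. The map $\Psi$ is linear on $Y_k$. By checking the apex and the base we obtain
\begin{equation}\label{eqn:Cap}
\langle\Psi(w_k),\Psi(y)\rangle\ge f_k(y)\qquad\text{for }y\in Y_k .
\end{equation}

Apply Lemma \ref{lem:Phi} to the images under $\Psi$ of the vertices of $Y$, and put $g(y,t)=\varphi(\Psi(y),t)$. Being convex and even in each $x_i$, the function $\varphi$ is non-decreasing in $|x_i|$. Each coordinate of $\Psi$ is either linear, or convex and non-negative. Hence $g$ is convex and piecewise linear. By convexity, $g(y,0)\le1$ and $g(y,t)=0$ for all $y\in Y$ and $t\ge1$. Therefore the polygons
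\[
A(y)=\{(a,b)\mid b\ge0,\ a\ge g(y,b),\ a+b\le1\},\qquad y\in Y,
\]
are the fibers of a polytope over $Y$, and each of them contains $(1,0)$ and $(0,1)$. By Lemma \ref{lem:Phi}(1), the coarea of $A(y)$ is $\frac12|\Psi(y)|^2$. By Lemma \ref{lem:Phi}(3) and \eqref{eqn:Cap},
\begin{equation}\label{eqn:AB}
a+b\ge f_k^+(y)\qquad\text{on }A(y).
\end{equation}

\emph{Step 2: two coordinates for each ideal vertex.}
Let $G_0\subset Y\times\R_+^{2m+2}$ be the set of all points $(y,z)$ with
\[
z=\big(\rho a,\ \rho b,\ (1-\rho)a_1,\ (1-\rho)b_1,\ \dots,\ (1-\rho)a_m,\ (1-\rho)b_m\big),
\]
where
\[
(a,b)\in A(y),\qquad0\le a_k\le a,\qquad0\le b_k\le b,\qquad a_k+b_k=f_k^+(y).
\]
This is a finite union of polytopes. Let $G$ be its convex hull and $G(y)$ the fiber of $G$ over $y$. By \eqref{eqn:AB}, every $(a,b)\in A(y)$ occurs in $G_0$ over $y$. Taking $(a,b)=(1,0)$ and $(0,1)$, we see that every coordinate vanishes somewhere on $G(y)$. The fiber $G(w_k)$ is a segment. At one end $a=a_k=1$, at the other $b=b_k=1$, and the remaining coordinates are zero.

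We compute the coareas of $G(y)$, defined as in Lemma \ref{lem:Simplex}. The projection to $(a,b)$ is $A(y)$, which contributes $\frac12\rho^2|\Psi(y)|^2$.

For each of the pairs $(a,b_k)$, $(a_k,b)$, $(a_k,b_k)$, the sum of the two entries is at least $f_k(y)$ on $G_0$, hence on $G$. If $f_k(y)\le0$, the pair takes the value $(0,0)$ on $G(y)$. If $f=f_k(y)>0$, write $y=fw_k+(1-f)y'$ with $y'\in Y$ and $f_k(y')=0$. Combining the ends of $G(w_k)$ with a point of $G(y')$ where the pair vanishes, we get the values $(f,0)$ and $(0,f)$. So these three pairs together contribute
\[
\tfrac12\big(2\rho(1-\rho)+(1-\rho)^2\big)f_k^+(y)^2=\tfrac12(1-\rho^2)f_k^+(y)^2 .
\]

Every other pair takes the value $(0,0)$ and contributes nothing. Indeed, on $G_0$ the equality $a=0$ forces all $a_k$ to vanish, and $b=0$ forces all $b_k$ to vanish. For the pair $(a_k,b_l)$ with $k\ne l$, use in addition that $f_k^+(y)=0$ or $f_l^+(y)=0$. By \eqref{eqn:Psi},
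\begin{equation}\label{eqn:Sum}
2\sum_{i<j}\delta_{ij}(G(y))=|y|^2 .
\end{equation}

\emph{Step 3: lifting to a basis.}
The vertices of $G$ lie in $G_0$. Define the \emph{slack} of a vertex $(y,z)$ as
\[
1-\sum_iz_i=1-\rho(a+b)-(1-\rho)\sum_kf_k^+(y).
\]
It is zero at the $2m$ vertices over $w_1,\dots,w_m$ and positive at all others. These $2m$ vertices are linearly independent, because each has its own non-zero coordinate $a_k$ or $b_k$.

For $y\in Y$ near $y^*$, the polygon $A(y)$ has area $\frac12(1-|\Psi(y)|^2)>0$, and all $f_k^+(y)$ vanish. So the linear span of $G$ contains $\R^r\times\R^2\times\{0\}$. With the $2m$ vertices above, it is all of $\R^{r+2m+2}$. Extend these $2m$ vertices to a basis consisting of vertices of $G$.

We now append coordinates to $z$ and form a list of vectors. Append one coordinate, and list the chosen basis vectors with their slacks written in this coordinate. Then, for every vertex of $G$ with positive slack, append three more coordinates and list three copies of the vertex, each with the slack written in a different one of them. All unspecified entries are zero.

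Let $d+1$ be the total number of $z$-coordinates. The list consists of $n=r+d$ vectors $(y^j,z^j)$. They are linearly independent, since each copy has a non-zero coordinate of its own. So they form a basis of
\[
\Lambda=\Big\{(y,z)\in\R^r\times\R^{d+1}\ \Big|\ \sum_iz_i=\ell(y)\Big\}.
\]
Let $\widetilde P(y)$ be the fiber over $y$ of the simplicial cone spanned by this basis.

For $y\in Y$, the polytope $\widetilde P(y)$ lies in the standard simplex $K\subset\R^{d+1}$. Forgetting the appended coordinates maps it onto $G(y)$. Given any two appended coordinates, every vertex of $G$ has a lift in the list on which both vanish. Hence every point of $G(y)$ has such a lift in $\widetilde P(y)$. It follows that $\widetilde P(y)$ meets all facets of $K$, and that all its coareas involving an appended coordinate are zero. Lemma \ref{lem:Simplex} and \eqref{eqn:Sum} give
\begin{equation}\label{eqn:Final}
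\vol(\widetilde P(y),\widetilde P(y),K,\dots,K)=q(y)\vol(K)
\end{equation}
for $y\in Y$, and by homogeneity for all $y\in\Gamma$.

\emph{Step 4: the configuration.}
Identify $\R^d$ with $\{z\in\R^{d+1}\mid\sum z_i=0\}$, and define $v_1,\dots,v_n\in\R^d$ by the expansion
\[
(0,z)=-\sum_j\langle v_j,z\rangle\,(y^j,z^j).
\]
Then $\im V$ is the kernel of the map $h\mapsto y=\sum h_jy^j$, so $(y^j)$ is a Gale diagram of $V$. The vector $(y,\sum h_jz^j+z)$ has the coordinates $h_j-\langle v_j,z\rangle$ in our basis. Hence $P(h)$ is a translate of $\widetilde P(y)$.

The configuration $V$ has rank $d$, and $\sum v_j=0$ because $\ell(y^j)=1$. So it is positively spanning. All $y^j$ lie in $Y$, and every vertex of $Y$ occurs among them at least twice. A linear function that is positive at one $y^j$ is therefore positive at two of them. Thus no dependence of $V$ has exactly one positive coefficient, and the $v_j$ are non-zero with distinct directions. The repetition of vertices also gives $\clir(V)=\Gamma$, by \eqref{eqn:Clir}. By \eqref{eqn:Final}, $Q$ is a constant multiple of $q$ on $\Gamma$, which proves the theorem.
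\end{proof}

\begin{rem}
A single type cone would not suffice. If the bodies in $\cK$ are $d$-dimensional, then $\vol_\cK(P)=0$ only for $\dim P\le1$. So the ideal vertices of a cell are represented by pairwise non-parallel segments. Their support functions are linearly independent modulo linear functions, and on a chamber the support function of $P(h)$ depends linearly on $h$. Hence the ideal vertices of a cell are linearly independent. For example, no cell is an ideal quadrilateral.
\end{rem}

With balls in place of the simplex we obtain an approximate realization.

\begin{prp}\label{prp:Balls}
Let $\cK$ consist of unit balls. For every $\Gamma$ as above there are configurations $V_\eps$ with a common Gale diagram and with $\clir(V_\eps)=\Gamma$, such that the forms of all full-dimensional chambers tend to the same positive multiple of $q$ as $\eps\to0$.
\end{prp}

\begin{proof}
Apply Lemma \ref{lem:Phi} to the vertices of $Y$, and define $A(y)$ as in Step 1 with $g=\varphi$. Then $\area A(y)=\frac12q(y)$. List each vertex $(y^j,z^j)$ of the polytope $\{(y,z)\mid y\in Y,\ z\in A(y)\}$ twice. As in Step 4, $(y^j)$ is the Gale diagram of a configuration with $\clir(V)=\Gamma$. Its polytopes are $P(y)=\{x\in\R_+^n\mid\sum x_jy^j=y\}$, and $Tx=\sum x_jz^j$ maps $P(y)$ onto $A(y)$. Use the Euclidean metric induced by $x\mapsto(Tx,\eps x)$. As $\eps\to0$, the second intrinsic volume of $P(y)$ tends to $\area A(y)$.
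\end{proof}

\subsection{Questions}
We have not been able to make Proposition \ref{prp:Balls} exact. Also, our proof of Theorem \ref{thm:Univ} uses a very large dimension $d$.

\begin{pro}
Is every convex hyperbolic polyhedron of finite volume isometric to some $M_\cK(V)$ with $\cK$ consisting of balls?
\end{pro}

\begin{pro}
Given a hyperbolic polyhedron, estimate the least dimension $d$ in which it can be realized.
\end{pro}

\appendix
\section{Perfectly centered approximations of the ball}

The construction nests planar norms, in the spirit of \cite{BN01}.

\begin{lem}\label{lem:Centered}
Let $\Omega$ be a finite subset of the unit ball $B\subset\R^k$, and let $0<\delta<1$. There is a perfectly centered polytope $\Pi$, symmetric in all coordinate hyperplanes, such that $\Omega\cup(1-\delta)B\subset\Pi\subset B$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ consists of unit vectors. For $k=1$ take $\Pi=[-1,1]$. For $k>1$ write $\R^k=\R^{k-1}\times\R$. Choose a polygon $D$ inscribed in the unit circle, symmetric in both axes, and containing the disk of radius $1-\delta/2$. We require its vertices to include $(0,\pm1)$ and all points $(|x|,s)$ with $(x,s)\in\Omega$.

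The origin projects to the midpoint of each edge of $D$. So there is $\delta'\in(0,\delta/2)$ such that the image of $D$ under $(a,s)\mapsto(\sigma a,s)$ is perfectly centered for all $\sigma\in[1-\delta',1]$. Let $\Pi'\subset\R^{k-1}$ be given by induction for $\delta'$ and the points $x/|x|$, where $(x,s)\in\Omega$ and $x\ne0$. Denote by $\|\cdot\|$ the norm with unit ball $\Pi'$, and put
\[
\Pi=\{(x,s)\mid(\|x\|,s)\in D\}=\{(ax,s)\mid x\in\Pi',\ (a,s)\in D,\ a\ge0\}.
\]
This is a polytope with the required symmetries, and $\Omega\subset\Pi\subset B$. It contains the ball of radius $(1-\delta')(1-\delta/2)\ge1-\delta$.

Consider the face on which a non-zero linear function $(\xi,\eta)$ is maximal. For $\xi=0$ it is one of the points $(0,\pm1)$. For $\xi\ne0$ it is
\[
E=\{(ax,s)\mid x\in F,\ (a,s)\in G\},
\]
where $F$ is the face of $\Pi'$ maximizing $\xi$, and $G\subset\{a\ge0\}$ is the face of $D$ maximizing $(\max_{\Pi'}\xi,\eta)$. We have $\sigma=|\omega_F|\in[1-\delta',1]$. So the minimum of $\sigma^2a^2+s^2$ on $G$ is attained at a point $(a^*,s^*)\in\relint G$. Since $|x|\ge\sigma$ on $F$, the point $(a^*\omega_F,s^*)$ is the point of $E$ nearest to the origin.

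This point is a convex combination, with positive coefficients, of all points $(ax,s)$ with $x$ a vertex of $F$ and $(a,s)$ a vertex of $G$. Hence it lies in $\relint E$, and it is also the nearest point of $\aff E$.
\end{proof}

\begin{thebibliography}{HHMWW}

\bibitem[BG92]{BG92}
C. Bavard and \'E. Ghys, \emph{Polygones du plan et poly\`edres hyperboliques}, Geom. Dedicata 43 (1992), 207--224.

\bibitem[BN01]{BN01}
A. Ben-Tal and A. Nemirovski, \emph{On polyhedral approximations of the second-order cone}, Math. Oper. Res. 26 (2001), 193--205.

\bibitem[Bro85]{Bro85}
M. N. Broadie, \emph{A theorem about antiprisms}, Linear Algebra Appl. 66 (1985), 99--111.

\bibitem[DF22]{DF22}
C. Debin and F. Fillastre, \emph{Hyperbolic geometry of shapes of convex bodies}, Groups Geom. Dyn. 16 (2022); arXiv:1806.09524.

\bibitem[FI17]{FI17}
F. Fillastre and I. Izmestiev, \emph{Shapes of polyhedra, mixed volumes and hyperbolic geometry}, Mathematika 63 (2017), 124--183. Statements are numbered as in arXiv:1310.1560.

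\bibitem[HHMWW]{HHMWW}
D. Huang, J. Huh, M. Micha{\l}ek, B. Wang and S. Wang, \emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem[KW67]{KW67}
V. Klee and D. W. Walkup, \emph{The $d$-step conjecture for polyhedra of dimension $d<6$}, Acta Math. 117 (1967), 53--78.

\bibitem[Kou76]{Kou76}
A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[FW07]{FW07}
K. Fukuda and C. Weibel, \emph{$f$-vectors of Minkowski additions of convex polytopes}, Discrete Comput. Geom. 37 (2007), 503--516.

\bibitem[LM09]{LM09}
R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[Sch14]{Sch14}
R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[SvH23]{SvH23}
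Y. Shenfeld and R. van Handel, \emph{The extremals of the Alexandrov--Fenchel inequality for convex polytopes}, Acta Math. 231 (2023), 89--204.

\bibitem[Thu98]{Thu98}
W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

\bibitem[XZ26]{XZ26}
G. Xiong and D. Zou, \emph{The equality cases of the Aleksandrov--Fenchel inequality}, arXiv:2612.11359.

\end{thebibliography}

\end{document}
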